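\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf\Large Whittaker models for $GSp(4)$ by three theta lifts}

\bigskip\bigskip

Let $\Pi=\otimes_v\Pi_v$ be an irreducible cuspidal automorphic representation of $GSp(4,\A)$, where $\A$ denotes the adeles of $\Q$. One calls $\Pi$ globally generic if it has a nonzero Whittaker coefficient. Two automorphic representations are weakly equivalent if almost all their components are isomorphic. One calls $\Pi$ CAP if it is weakly equivalent to a constituent of a representation induced from a cuspidal representation of a proper Levi subgroup. A discrete series $L$-packet of $GSp(4,\R)$ is determined by its central and infinitesimal characters, and it has one holomorphic and one nonholomorphic member.

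We give a new proof of the following theorem of Weissauer \cite{W}.

{\bf Theorem 1}. {\it If $\Pi$ is not CAP and $\Pi_\infty$ is in the discrete series, then the weak equivalence class of $\Pi$ contains a globally generic irreducible cuspidal representation $\Pi_{gen}$ for which $\Pi_{gen,\infty}$ is the nonholomorphic member of the $L$-packet of $\Pi_\infty$.}

The hypothesis on $\Pi_\infty$ enters only at the very end. Before that we obtain

{\bf Theorem 2}. {\it If $\Pi$ is not CAP, then it is weakly equivalent to a globally generic irreducible cuspidal representation with the same central and infinitesimal characters.}

The proof in \cite{W} compares twisted topological trace formulas. It needs two fundamental lemmas and the Ramanujan conjecture for $\Pi$. Today theorem 1 can also be read off from the endoscopic classification \cite{Ar}, \cite{GeT}, whose last missing ingredient is supplied in \cite{HD}. It can also be deduced from the transfer to $GL(4)$ of Cai, Friedberg and Kaplan \cite{CFK}, which rests on the generalized doubling method and the converse theorem. We use none of these results. We start from a Fourier coefficient of $\Pi$ and follow it through the theta lifts
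$$GSp(4)\longrightarrow GSO(4,2)\approx GU(2,2)\longrightarrow GU(2,2)\approx GSO(4,2)\longrightarrow GSp(4)$$
attached to a quadratic field $E$. At the end it has become a Whittaker coefficient.

This chain of groups is due to Furusawa and Morimoto \cite{FM}, whose work is the closest to ours. For trivial central character, and under a genericity hypothesis at one place, their theorem 1.1(1) gives a generic representation which agrees with $\Pi$ up to unknown quadratic twists at the primes inert in $E$. They remove the twists under the assumption that $\Pi$ transfers to $GL(4)$. We allow any central character, assume only that $\Pi$ is not CAP, and remove the twists by varying $E$. The idea of patching over quadratic fields is borrowed from \cite{BR} and \cite{Rk}. We also follow different periods along the chain, chosen so that each nonvanishing statement is a direct unfolding. The single unfoldings are of a known kind. See \cite{CG}, \cite{Wa} for linear and Shalika periods, and \cite{GRS}, \cite{Mo}, \cite{HKw} for Shalika periods and Whittaker coefficients.

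\underline{Proof of theorems 1 and 2}: Two further theorems will be stated on the way. Theorem 3 is the known transfer of {\it generic} representations to $GL(4)$, a form of which is also used in \cite{W}. Theorem 4 is the outcome of the three lifts. We first deduce theorem 2 from them, then prove theorem 4, and finally treat the real place.

\bigskip
{\it Notations}. After a twist, the central character $\omega$ of $\Pi$ is unitary. We write $[J]=J(\Q)\backslash J(\A)$, denote groups of scalars by $Z$, and fix a nontrivial character $\psi$ of $\Q\backslash\A$. Cusp forms are smooth, but need not be finite under a maximal compact subgroup at infinity. The letter $S$ stands for a sufficiently large finite set of places.

Let $D$ be $\Q$ or a quadratic field. With $\epsilon=\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$ define the $\Q$-group
$$G_D=\{g\in GL(4,D):\ {}^t\bar g\,\epsilon\, g=\lambda(g)\epsilon\}.$$
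So $G=G_\Q$ is $GSp(4)$, and otherwise $G_D$ is the quasisplit group $GU(2,2)$. For $a\in GL(2,D)$ and hermitian $b$ put
$$m(a,\lambda)=\begin{pmatrix}a&0\\0&\lambda\,{}^t\bar a^{-1}\end{pmatrix},\qquad n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}.$$
The $n(b)$ form a group $N_D$, and $N=N_\Q$. For a hermitian matrix $T$ over $D$, an automorphic form $f$ on $G_D$ has the Fourier coefficient
$$f_T(g)=\int_{[N_D]}f(n(b)g)\,\psi(-\tr Tb)\,db .$$
If $\det T\neq0$, let $M_T$ be the identity component of the group of all $a$ with ${}^t\bar aTa=\lambda(a)T$. Let $\xi$ be a unitary character of $[M_T]$ which agrees on $Z$ with the central character of $f$. We put
$$B_{T,\xi}(f)=\int_{[M_T/Z]}f_T\bigl(m(a,\lambda(a))\bigr)\,\xi(a)^{-1}\,da .$$
Suppose that $D=\Q$ and $T$ is anisotropic. Then $M_T\cong E^*$ for $E=\Q(\sqrt{-\det T})$, and $B_{T,\xi}$ is a Bessel period. As $[M_T/Z]$ is compact abelian, some $B_{T,\xi}$ is nonzero on $\Pi$ as soon as $f_T\neq0$ for some $f\in\Pi$. We write $\eta$ for the quadratic character of $E$.

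\bigskip
{\it Good primes}. An unramified $\Pi_p$ is a constituent of an unramified principal series $\mu_1\times\mu_2\rtimes\mu_0$. It is determined by $\omega_p=\mu_0^2\mu_1\mu_2$ and the multiset
$$t_p(\Pi)=\{\mu_0(p),\ \mu_0\mu_1(p),\ \mu_0\mu_2(p),\ \mu_0\mu_1\mu_2(p)\}.$$
These multisets define the degree four $L$-series $L^S(\Pi,s)$. The multisets $\eta(p)\{1,\mu_1(p)^{\pm1},\mu_2(p)^{\pm1}\}$ define the twisted degree five $L$-series $\zeta^S(\Pi,\eta,s)$. Both series are meromorphic, and there are two classical criteria for CAP representations.

\begin{itemize}
\item[(C1)] If $\zeta^S(\Pi,\eta,s)$ has a pole at $s=2$ for a quadratic character $\eta$, then $\Pi$ is CAP \cite{So}.
\item[(C2)] If $\omega=1$ and $L^S(\Pi,s)$ has a pole at $s=3/2$, then $\Pi$ is CAP \cite{PS}.
\end{itemize}

In the notation of \cite[table A.1]{RS1}, an unramified $\Pi_p$ has one of the types I, IIb, IIIb, IVd, Vd, VId. Type I means that the principal series is irreducible, which holds if and only if no two entries of $t_p(\Pi)$ have ratio $p$. Call an odd prime $p$ {\it good} if $\Pi_p$ is unramified of type I or IIb. By the definition of these types, $\Pi_p$ is then fully induced from the Siegel parabolic subgroup, and $\mu_1,\mu_2\neq|\cdot|^{\pm1}$.

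{\bf Lemma 1}. {\it There are infinitely many good primes.}

{\it Proof}. If $\Pi$ is globally generic, its unramified components have type I. Suppose it is not. Then $f_T=0$ for all $f\in\Pi$ and all isotropic $T$. Indeed we may assume $T_{11}=0$. Then $f_T$ is a Fourier coefficient of the constant term of $f$ along the group $\{n(\diag(*,0))\}$, and by cuspidality this constant term is a sum of Whittaker coefficients. So $\Pi$ has a nonzero Bessel period for some field $E$, and each $\Pi_p$ has a Bessel functional for $E_p$.

By the list of Bessel functionals in \cite{RS2}, this excludes type IVd. For the types IIIb and VId it forces $E_p$ to be split, and for type Vd it forces $E_p$ to be the unramified field. In these three cases $\mu_1=\eta_p|\cdot|$ and $\mu_2$ is unitary, after permuting and inverting the $\mu_i$. (For IIIb this uses the unitarity of $\Pi_p$, see \cite[table A.2]{RS1}.) If there were only finitely many good primes, $\zeta^S(\Pi,\eta,s)$ would therefore be $\zeta^S(s-1)\zeta^S(s+1)$ times an Euler product which converges absolutely for $\operatorname{Re}s>1$. This contradicts (C1). \hfill$\square$

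\bigskip
{\it The generic case}. The next result goes back to Jacquet, Piatetski-Shapiro and Shalika. We quote it from \cite[theorem 12.1]{GT}.

{\bf Theorem 3}. {\it The theta lift to $GSO(3,3)$ attaches to each globally generic cuspidal representation $\Pi'$ of $G(\A)$ with central character $\omega$ an automorphic representation $\pi$ of $GL(4,\A)$. The representations so obtained are exactly the following:
\begin{enumerate}
\item the cuspidal $\pi$ with central character $\omega^2$ for which $L^S(\pi,\Lambda^2\otimes\omega^{-1},s)$ has a pole at $s=1$;
\item the sums $\tau_1\boxplus\tau_2$ of two distinct cuspidal representations of $GL(2,\A)$ with central character $\omega$.
\end{enumerate}
Each $\pi_v$ is the local theta lift of $\Pi'_v$. In particular $\pi_p$ has the Satake parameter $t_p(\Pi')$ whenever $\Pi'_p$ is unramified, and the infinitesimal characters of $\pi$ and $\Pi'$ determine each other.}

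From \cite{JS} we use three facts on unitary cuspidal representations of $GL(n,\A)$. Their Satake parameters have absolute values strictly between $p^{-1/2}$ and $p^{1/2}$. Their standard Euler products converge absolutely for $\operatorname{Re}s>1$. The summands of an isobaric sum of such representations are determined by almost all Satake parameters of the sum.

\bigskip
{\it A temporary assumption}. For the moment we take the following for granted.

{\bf Theorem 4}. {\it Let $P$ be a finite set of good primes. There exist a quadratic field $E$, split at the primes of $P$, and a globally generic irreducible cuspidal representation $\Pi_E$ of $G(\A)$ with the central and infinitesimal characters of $\Pi$, such that
\begin{enumerate}
\item $\Pi_{E,p}\cong\Pi_p$ for every odd prime $p$ which splits in $E$;
\item $t_p(\Pi_E)^2=t_p(\Pi)^2$ for almost all $p$.
\end{enumerate}}

Here powers of a multiset are taken entry by entry.

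\bigskip
{\it Applying theorems 3 and 4}. Apply theorem 4 with $P=\emptyset$, and let $\pi_E=\boxplus_i\tau_i$ be the transfer of $\Pi_E$. It has one or two cuspidal summands. By part 2 of theorem 4 and the bound on the Satake parameters of $\pi_E$, almost all $\Pi_p$ have type I. So almost all primes are good.

Consider the finitely many representations
$$\pi=\boxplus_i\ \tau_i\otimes\eta^{a_i},\qquad a_i\in\{0,1\}.$$
We claim that one of them satisfies $t_p(\pi)=t_p(\Pi)$ for almost all $p$. If not, choose for each of them a good prime $p(\pi)$ at which $\pi$ is unramified and this equality fails. Apply theorem 4 to the set of these primes. We get a field $E'$ with character $\eta'$, and a transfer $\pi_{E'}$.

Let $\gamma$ run through the list $1,\eta,\eta',\eta\eta'$. At almost all $p$, both $\boxplus_\gamma\,\pi_E\otimes\gamma$ and $\boxplus_\gamma\,\pi_{E'}\otimes\gamma$ have the Satake parameter $\bigcup_\gamma\gamma(p)\,t_p(\Pi)$. So they have the same cuspidal summands. Counting the summands in each orbit under twisting by the $\gamma$ gives
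$$\pi_{E'}=\boxplus_i\ \tau_i\otimes\eta^{a_i}\eta'^{\,b_i}$$
for suitable $a_i,b_i$. Take the $\pi$ with these exponents $a_i$, and put $p=p(\pi)$. Since $p$ splits in $E'$, we find $t_p(\pi)=t_p(\pi_{E'})=t_p(\Pi)$. This contradiction proves the claim.

The representation $\pi$ of the claim is on the list of theorem 3. Indeed a quadratic twist changes neither the exterior square nor the central character of a summand. If there were two equal summands $\tau$, then $\Pi$ would be weakly equivalent to a constituent of the representation $1\rtimes\tau$ induced from the Klingen parabolic subgroup, hence CAP. Thus $\pi$ is the transfer of a globally generic cuspidal $\Pi_{gen}$ with central character $\omega$, and $\Pi_{gen}$ is weakly equivalent to $\Pi$. Since $\pi$ and $\pi_E$ have the same infinitesimal character, so do $\Pi_{gen}$ and $\Pi$. This proves theorem 2, granting theorem 4.

\bigskip
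\underline{Proof of theorem 4}: By lemma 1 we can fix two distinct good primes $p_0,p_1\notin P$. They will make the first and the third lift cuspidal.

\bigskip
{\it The choice of $E$}. We use an argument in the style of \cite{Ho}. Put $P'=P\cup\{p_0,p_1\}$. Let $T_{p_0}=\diag(1,-p_0)$, and let $T_p=\diag(1,-1)$ for the other $p\in P'$. Let $U_p$ be a compact open neighbourhood of $T_p$ on which the square class of the determinant is constant. Let $\alpha_p\in C_c^\infty(N(\Q_p))$ have the characteristic function of $U_p$ as its Fourier transform.

Since $\Pi_p$ is induced from the Siegel parabolic subgroup, the sections supported on the open cell show that it contains $C_c^\infty(N(\Q_p))$ as an $N(\Q_p)$-module. So $\Pi_p(\alpha_p)\neq0$, and there is a nonzero $f\in\Pi$ in the image of $\prod_{p\in P'}\Pi_p(\alpha_p)$. By weak approximation $f(g)\neq0$ for some $g$ with $g_p=1$ for all $p\in P'$. For this $g$, a nonzero term of $f(g)=\sum_Tf_T(g)$ has $T\in U_p$ for all $p\in P'$.

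Fix such a $T$. Then $E=\Q(\sqrt{-\det T})$ is a field, ramified at $p_0$ and split at $P\cup\{p_1\}$.

\bigskip
{\it The exceptional isomorphism}. Choose $\delta\in E^*$ with $\bar\delta=-\delta$. Give $W=E^4$ the hermitian form $\delta\,{}^t\bar x\epsilon x'$, so that $GU(W)=G_E$. Write $e_{ij}=e_i\wedge e_j$. Inside $\Lambda^2W$ consider the $\Q$-spaces
$$V_0=\{xe_{13}-\bar xe_{24}:\ x\in E\},\qquad V=V_0\oplus\langle e_{12},e_{34},e_{14},e_{23}\rangle_\Q .$$
Under the wedge pairing, $V$ is the orthogonal sum of $V_0$ and two hyperbolic planes, and $V_0$ carries a multiple of the norm form. We scale the pairing so that $T$ is the Gram matrix of a basis of $V_0$. This identifies $M_T$ with $E^*$, acting on the coordinate $x$. Fix a unitary idele class character $\chi$ of $E$, restricting to $\omega$ on $\A^*$, such that $B_{T,\chi}\neq0$ on $\Pi$.

Let $r$ be the reflection of $\Lambda^2W$ in the vector $e_{13}+e_{24}$. Then $V$ is the fixed space of $v\mapsto r\bar v$, and $r\Lambda^2(g)r=\det(g)\lambda(g)^{-2}\Lambda^2(\bar g)$ for $g\in G_E$. Hence $(g,c)\mapsto c\Lambda^2(g)$ gives the familiar isomorphism
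$$\{(g,c)\in G_E\times E^*:\ c\det g=\bar c\,\lambda(g)^2\}\big/\{(z,z^{-2}):z\in E^*\}\ \cong\ GSO(V).$$
In particular $G_E/Z\cong GSO(V)/Z$. By Hilbert's theorem 90, the group of pairs $(g,c)$ maps onto both $G_E$ and $GSO(V)$, on rational, local and adelic points. Therefore
\begin{equation}\label{nat}
F^\natural(g)=\chi(c)^{-1}F\bigl(c\Lambda^2(g)\bigr)
\end{equation}
is a bijection from the cusp forms on $GSO(V)$ with central character $\omega$ to the cusp forms on $G_E$ with central character $\chi^2$. The same rule gives bijections $\sigma\mapsto\sigma^\natural$ of irreducible representations, locally and globally.

\bigskip
{\it The theta lifts}. Let $(D,Y,H)$ be either $(\Q,V,GSO(V))$ or $(E,W,GU(W))$. Let $H^1\subset H$ be the subgroup of isometries, and let $Q(x)$ be the Gram matrix of $x=(x_1,x_2)\in Y^2$. The group $R=\{(g,h)\in G_D\times H:\lambda(g)=\lambda(h)\}$ has a Weil representation $\Omega$ on the Schwartz functions on $Y(\A)^2$, see \cite{HK}, \cite{Ha}. In the unitary case we take both splitting characters to be trivial. Then
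\begin{align*}
\Omega(n(b),1)\varphi(x)&=\psi(\tr Q(x)b)\,\varphi(x),\\
\Omega(m(a,\lambda(h)),h)\varphi(x)&=\kappa(a,h)\,\varphi(h^{-1}xa).
\end{align*}
Here $\kappa(a,h)$ is the positive number which makes the operator unitary, multiplied by $\eta(\det a)$ if $D=\Q$. It equals $1$ in all the integrals computed below.

Put $\theta(g,h;\varphi)=\sum_{x\in Y^2}\Omega(g,h)\varphi(x)$. For a cusp form $F$ on $H$ and $(g,h)\in R(\A)$ define
$$\theta(F,\varphi)(g)=\int_{[H^1]}\theta(g,h_1h;\varphi)F(h_1h)\,dh_1 .$$
For $D=E$ this is a function on $G_E(\A)$. For $D=\Q$ it is a function on the open subgroup $G(\A)^+$ of elements whose multiplier is a norm from $\A_E^*$. We then extend it to $G(\Q)G(\A)^+$ by left invariance, and by zero to $G(\A)$. For a cusp form $f$ on $G$ we also have the lift
$$\theta^*(f,\varphi)(h)=\int_{[Sp(4)]}f(g_1g)\,\overline{\theta(g_1g,h;\varphi)}\,dg_1$$
to $GSO(V)$. The maps $\theta(\cdot,\varphi)$ and $\theta^*(\cdot,\varphi)$ are adjoint, and all lifts preserve central characters.

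Say that irreducible representations $\sigma$ of $H(\Q_v)$ and $\sigma'$ of $G_D(\Q_v)$ {\it correspond} if there is a nonzero $R(\Q_v)$-map $\Omega_v\otimes\sigma\to\sigma'$. If the lifts of one cuspidal representation are not orthogonal to another, then all their local components correspond.

\bigskip
{\it Standard properties of the lifts}. Let $w$ be a place of $E$ over an unramified prime $p$, with residue field of cardinality $q_w=p^d$. For a constituent $\sigma$ of an unramified principal series of $U(n,n)(\Q_p)$, we define a multiset $s_w(\sigma)$. If $p$ splits, it is the Satake parameter on $U(n,n)(\Q_p)=GL(2n,E_w)$. If $p$ is inert, it consists of the numbers $\nu_i(p)^{\pm1}$, where $\nu_1,\dots,\nu_n$ are the inducing characters of $E_w^*$. For $G_E$ we define $s_w$ by restriction to $U(2,2)$.

We use the following general facts. A statement about an isometry group refers to the constituents of the restriction to that group.

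\begin{itemize}
\item[(T1)] {\it Towers} \cite{Ra}, \cite{Wu}. The lifts of a translation invariant space of cusp forms are cuspidal if its lifts to the preceding group of the Witt tower vanish. For $\theta^*$ that group is $O(V_1)$, where $V_1$ is the sum of $V_0$ and one hyperbolic plane. For $\theta$ it is $SL(2)$ or $U(1,1)$. Lifts from $U(W)$ to $U(1,1)$ are always cuspidal, since cusp forms have integral zero.

\item[(T2)] {\it Infinitesimal characters} \cite{Pr}. For $D=\Q$, the character $(l_1,l_2)$ of $\mathfrak{sp}_4$ corresponds to the self-dual character $(l_1,l_2,0)$ of $\mathfrak{so}_6=\mathfrak{sl}_4$. For $D=E$, self-dual characters of $\mathfrak{sl}_4$ are preserved.

\item[(T3)] {\it Split primes}. Let $p$ be odd and split in $E$. For $D=\Q$, a representation $\sigma$ of $H(\Q_p)$ corresponds to at most one representation of $G(\Q_p)$. If the latter is unramified with parameter $t_p$, then so is the representation $\sigma\circ\Lambda^2$ of $GL(4,\Q_p)$ \cite[section 3]{GT}. For $D=E$, corresponding representations are isomorphic. Indeed $G_E(\Q_p)=Z\cdot GL(4,\Q_p)$, and a partial Fourier transform turns $\Omega_p$ into the normalized action on functions on $4\times4$ matrices. Its irreducible quotients are the $\sigma^\vee\boxtimes\sigma$ \cite{Mi}.

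\item[(T4)] {\it Cuspidal supports} \cite{Ku}, \cite[chapter 3]{MVW}, \cite{Mi}. We need the following cases of Kudla's theorem. Let $p$ be odd, and let $\Pi'_p$ be an unramified representation of $G(\Q_p)$ with characters $\mu_1,\mu_2$.
\begin{itemize}
\item[a)] If $E_p$ is a field and $\Pi'_p$ occurs in the correspondence with $O(V_1)$, then $\eta_p\in\{\mu_1,\mu_2\}$.
\item[b)] If $p$ splits, and $\sigma$ corresponds both to $\Pi'_p$ and to a representation of $SL(2,\Q_p)$, then $\mu_1$ or $\mu_2$ equals $|\cdot|^{\pm1}$.
\item[c)] If $p$ is inert and $\sigma$ corresponds to $\Pi'_p$, then the cuspidal support of $\sigma$ on $SO(V)$ is the character $(\mu_1\eta_p,\mu_2\eta_p,1)$ of $\Q_p^*\times\Q_p^*\times SO(V_0)$.
\item[d)] Let $D=E$, and let all data be unramified. If $\sigma$ corresponds to $\sigma'$, then $s_w(\sigma)=s_w(\sigma')$. If $\sigma$ corresponds to a representation $\tau$ of $U(1,1)$, then $s_w(\sigma)=s_w(\tau)\cup\{q_w^{1/2},q_w^{-1/2}\}$.
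\end{itemize}
\end{itemize}

Suppose that $\Sigma$ on $GSO(V)$ and $\Pi'$ on $G$ are cuspidal with central character $\omega$ and correspond at all places. Then for almost all $w$
\begin{equation}\label{sat}
s_w(\Sigma^\natural)=\chi_{\bar w}(p)^{-1}\,t_p(\Pi')^{d}.
\end{equation}
For split $p$ this is (T3), since for $g\in GL(4,E_w)$ we can take $(c_w,c_{\bar w})=(1,\det g)$ in (\ref{nat}). For inert $p$, the element $\diag(x,y,x^{-1},y^{-1})$ with $x,y\in\Q_p^*$ and $c=1$ acts on $e_{12}$ by $xy$, on $e_{14}$ by $x/y$, and trivially on $V_0$. So by (T4c) the left side consists of $\mu_1\mu_2(p)$, $\mu_1\mu_2^{-1}(p)$ and their inverses. This is $\omega_p(p)^{-1}t_p(\Pi')^2$, as required.

\bigskip
{\it Two unfoldings}. The first lemma isolates one orbit in a theta integral.

{\bf Lemma 2}. {\it Let a unimodular $\Q$-group $J$ act linearly on a $\Q$-vector space $U$, and let $X\subset U$ be stable under $J(\Q)$. Let $\Phi$ be a bounded continuous function on $[J]$ such that
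$$I(\varphi)=\int_{[J]}\Phi(j)\sum_{x\in X}\varphi(j^{-1}x)\,dj$$
converges absolutely and vanishes for all Schwartz functions $\varphi$ on $U(\A)$. Let $y\in X$ satisfy $X\cap J(\A)y=J(\Q)y$, and suppose that its stabilizer $J_y$ is unimodular with $[J_y]$ of finite volume. Then $\int_{[J_y]}\Phi=0$.}

{\it Proof}. By absolute convergence, $I$ is a complex Radon measure on $U(\A)$. This measure is zero, so $I(\varphi)=0$ for all bounded Borel functions $\varphi$ of compact support. Take $\phi\in C_c(J_y(\A)\backslash J(\A))$. Put $\varphi(j^{-1}y)=\phi(j)$, and $\varphi=0$ outside $J(\A)y$. Only the orbit $J(\Q)y$ contributes, so
$$0=I(\varphi)=\int_{J_y(\A)\backslash J(\A)}\phi(j)\int_{[J_y]}\Phi(uj)\,du\,dj .$$
The inner integral is continuous in $j$, hence vanishes. \hfill$\square$

In our two applications $\Phi$ decreases rapidly and the sum over $X$ has moderate growth, which gives the convergence.

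For the second lemma let $y=(y_1,y_2)$ be the chosen basis of $Y_0=V_0$ if $D=\Q$, and the basis $(e_1,e_3)$ of $Y_0=Ee_1+Ee_3$ if $D=E$. Its Gram matrix is $T$ in the first case and $T'=\delta\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in the second. Let $L_D$ be the group of all $l\in H$ with $ly=y\,a(l)$ for some $a(l)\in M_{Q(y)}$. For a cusp form $F$ on $H$, and $\xi$ as before, put
$$\mathcal P_{D,\xi}(F)=\int_{[L_D/Z]}F(l)\,\xi(a(l))^{-1}\,dl .$$
This converges, because $F$ is bounded and $[L_D/Z]$ has finite volume.

{\bf Lemma 3}. {\it Let $\Sigma$ be a unitary cuspidal representation of $H(\A)$. Then $B_{Q(y),\xi}$ is nonzero on the lifts $\theta(F,\varphi)$, $F\in\Sigma$, if and only if $\mathcal P_{D,\xi}$ is nonzero on $\Sigma$.}

{\it Proof}. The space $Y_0^\perp$ is split, so it has proper similitudes with any multiplier. Hence $l\mapsto a(l)$ is surjective on rational and on adelic points. Its kernel is the stabilizer $H^1_y$. By Witt's theorem, $H^1(\Q)$ is transitive on the $x$ with $Q(x)=Q(y)$. So for $a=a(l)$
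$$\theta(F,\varphi)_{Q(y)}\bigl(m(a,\lambda(a))\bigr)=\int_{H^1_y(\A)\backslash H^1(\A)}\varphi(l^{-1}h^{-1}ly)\int_{[H^1_y]}F(uhl)\,du\,dh .$$
Replace $h$ by $lhl^{-1}$ and integrate over $a$. With compatible measures this gives
$$B_{Q(y),\xi}\bigl(\theta(F,\varphi)\bigr)=\int_{H^1_y(\A)\backslash H^1(\A)}\varphi(h^{-1}y)\,\mathcal P_{D,\xi}\bigl(F(\,\cdot\,h)\bigr)\,dh .$$
The map $h\mapsto h^{-1}y$ identifies the domain with the closed subset $Q(x)=Q(y)$ of $Y(\A)^2$, on which $\varphi$ is integrable. As $F$ is bounded, all integrals converge absolutely. One implication is now clear. For the other, take $\varphi\geq0$ concentrated near $y$. \hfill$\square$

\bigskip
{\it The first lift}. Let $\mathcal C$ be the set of all irreducible spaces $\Sigma$ of cusp forms on $GSO(V)$, with central character $\omega$, which correspond to $\Pi$ at every place. We show that $\mathcal P_{\Q,\chi}$ is nonzero on some $\Sigma\in\mathcal C$.

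Let $\mathcal B$ be the span of the lifts to $G$ of all members of $\mathcal C$. It is stable under $G(\A)^+$. It consists of cusp forms, by (T1) and by (T4b) at the good prime $p_1$. For $f\in\Pi$ let $f'$ be the projection of $f$ to the orthogonal complement of $\mathcal B$ in the cuspidal $L^2$-space. The map $f\mapsto f'$ commutes with the open subgroup $G(\A)^+$, so $f'$ is again a smooth cusp form.

Since $\eta_{p_0}$ is ramified, (T4a) shows that the forms $f'$ lift to zero on $O(V_1)$. Hence $\theta^*(f',\varphi)$ is cuspidal, and its irreducible components belong to $\mathcal C$. By adjointness it is orthogonal to all members of $\mathcal C$. Thus $\theta^*(f',\varphi)=0$ for all $\varphi$.

A partial Fourier transform along the two hyperbolic planes of $V$ shows that the functions $\theta(g,1;\varphi)$ on $Sp(4,\A)$ include all products
$$\theta_0(g;\varphi_0)\sum_{x\in(\Q^4)^2}\varphi_1(g^{-1}x).$$
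Here $\theta_0$ is the theta series of $V_0$, and $\varphi_0,\varphi_1$ are arbitrary Schwartz functions. Apply lemma 2 to $J=Sp(4)$, $X=(\Q^4)^2$, $\Phi=f'\,\overline{\theta_0}$ and the point $(e_1,e_2)$, whose stabilizer is $N$. The orbit condition holds because $Sp(4,\Q)$ is transitive on bases of Lagrangian planes. We obtain
$$0=\int_{[N]}f'(n)\,\overline{\theta_0(n;\varphi_0)}\,dn=\sum_{x\in V_0^2}\overline{\varphi_0(x)}\,f'_{Q(x)}(1)$$
for all $\varphi_0$. Hence $f'_T(1)=0$ for all $f\in\Pi$. By equivariance $f'_T$ vanishes on $G(\A)^+$, so $B_{T,\chi}(f')=0$.

It follows that $B_{T,\chi}(f-f')\neq0$ for some $f$, and $f-f'$ lies in the closure of $\mathcal B$. The period $B_{T,\chi}$ is an integral over a compact set. So it becomes $L^2$-continuous when composed with convolution by a test function on $G(\A)^+$. If it vanished on $\mathcal B$, an approximate identity would show that it vanishes on $f-f'$. Hence $B_{T,\chi}\neq0$ on $\mathcal B$. By lemma 3 there is a $\Sigma\in\mathcal C$ on which $\mathcal P_{\Q,\chi}\neq0$. We fix it.

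\bigskip
{\it The second lift}. The group $L_E$ consists of the $g=(g_1,g_2)$ which preserve the two planes $Ee_1+Ee_3$ and $Ee_2+Ee_4$, and $a(g)=g_1$. For such $g$, the element $c\Lambda^2(g)$ preserves $V_0$ and acts on it by $c\det g_1\in E^*$. The groups $L_E/Z$ and $L_\Q/Z$ are both connected of dimension $7$, so the exceptional isomorphism identifies them. By (\ref{nat})
$$F(c\Lambda^2(g))\,\chi(c\det g_1)^{-1}=F^\natural(g)\,\chi(\det g_1)^{-1}.$$
Therefore $\mathcal P_{E,\chi\circ\det}\neq0$ on $\Sigma^\natural$. By lemma 3 the period $B_{T',\chi\circ\det}$, which is a Shalika period, is nonzero on the lifts of $\Sigma^\natural$ to $G_E$.

These lifts are cuspidal. Otherwise, by (T1), the lift of $\Sigma^\natural$ to $U(1,1)$ has an irreducible cuspidal component $\tau$. Then (\ref{sat}) and (T4d) give
\begin{equation}\label{cap}
\chi_{\bar w}(p)^{-1}\,t_p(\Pi)^d=s_w(\tau)\cup\{q_w^{1/2},q_w^{-1/2}\}
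\end{equation}
for almost all $w$. A constituent of the restriction of $\tau$ to $SU(1,1)=SL(2)$ lies in a unitary cuspidal representation of $GL(2,\A)$. The $d$-th powers of the Satake parameters of the latter have the same absolute values as the entries of $s_w(\tau)$. So these entries are smaller than $q_w^{1/2}$ in absolute value, and their Euler product $L^S(\tau,s)$ converges absolutely for $\operatorname{Re}s>1$.

For split $p$, (\ref{cap}) now shows that $p^{1/2}\chi_{\bar w}(p)$ is the unique entry of $t_p(\Pi)$ of largest absolute value. The same holds with $w$ and $\bar w$ interchanged. So $\chi$ is Galois invariant, and $\chi=\mu\circ N_{E/\Q}$ for an idele class character $\mu$ with $\mu^2=\omega$. Then (\ref{cap}) becomes
$$L^S(\Pi\otimes\mu^{-1},s)\,L^S(\Pi\otimes\mu^{-1}\eta,s)=\zeta_E^S(s-\tfrac12)\,\zeta_E^S(s+\tfrac12)\,L^S(\tau,s).$$
The right side has a pole at $s=3/2$. By (C2) a twist of $\Pi$ is CAP, hence so is $\Pi$. This is a contradiction.

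Thus the lift of $\Sigma^\natural$ has an irreducible cuspidal component on which $B_{T',\chi\circ\det}\neq0$. Its central character is $\chi^2$, so it is $\Sigma_1^\natural$ for a cuspidal representation $\Sigma_1$ of $GSO(V)$ with central character $\omega$. By (T3) and (T4d)
\begin{equation}\label{same}
\Sigma_{1,p}\cong\Sigma_p\ \text{ for all odd split }p,\qquad s_w(\Sigma_1^\natural)=s_w(\Sigma^\natural)\ \text{ for almost all }w.
\end{equation}

\bigskip
{\it The third lift}. Since $\Sigma_{1,p_1}\cong\Sigma_{p_1}$, the lifts of $\Sigma_1$ to $G$ are cuspidal, again by (T1) and (T4b). We show that they have a nonzero Whittaker coefficient.

This time let $y=(y_1,y_2)\in V^2$ be given by $y_1=e_{12}$ and $y_2=\delta(e_{13}+e_{24})$. Then $Q(y)=\diag(0,k)$ with $k\neq0$. Put $u(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$. The character $n(b)m(u(s),1)\mapsto\psi(kb_{22}+s)$ of the maximal unipotent subgroup of $G$ is nondegenerate. For $F\in\Sigma_1$, the corresponding Whittaker coefficient of $\theta(F,\varphi)$ is
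$$\int_{\Q\backslash\A}\int_{[SO(V)]}F(h)\,\psi(-s)\sum_{Q(x)=Q(y)}\varphi\bigl(h^{-1}x\,u(s)\bigr)\,dh\,ds .$$
This is the integral of lemma 2 for $J=SO(V)\times\mathbb G_a$ and $\Phi(h,s)=F(h)\psi(-s)$. A rational point of $J(\A)y$ is a linearly independent pair with Gram matrix $Q(y)$. By Witt's theorem it lies in $SO(V)(\Q)y$, so the orbit condition holds.

The stabilizer $J_y$ consists of the $(h,s)$ with $hy_1=y_1$ and $hy_2=y_2+sy_1$. These $h$ form the semidirect product of two groups. One is the unipotent radical of the stabilizer of $y_1$, which is $\Lambda^2(N_E)$. Here
$$\Lambda^2(n(b))\,y_2=y_2+\delta(b_{21}-b_{12})\,y_1=y_2+\tr(T'b)\,y_1 .$$
The other is the special orthogonal group of $\langle e_{14},e_{23},e_{13}-e_{24}\rangle$. It is $PGL(2)$, acting by $\det(a)^{-1}\Lambda^2(m(a,\det a))$. The inclusion $GL(2)\subset M_{T'}$ induces $PGL(2)\cong M_{T'}/Z$. Hence by (\ref{nat})
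\begin{align*}
\int_{[J_y]}\Phi&=\int_{[PGL(2)]}\int_{[N_E]}F^\natural\bigl(n(b)\,m(a,\det a)\bigr)\,\psi(-\tr T'b)\,\chi(\det a)^{-1}\,db\,da\\
&=B_{T',\chi\circ\det}(F^\natural).
\end{align*}
This is nonzero for some $F\in\Sigma_1$. By lemma 2 the Whittaker coefficient is nonzero for some $\varphi$.

So the lift of $\Sigma_1$ has a globally generic irreducible cuspidal component $\Pi_E$. It has central character $\omega$ and corresponds to $\Sigma_1$ at all places. By (T2), applied to the three lifts, it has the infinitesimal character of $\Pi$. At an odd split prime, both $\Pi_{E,p}$ and $\Pi_p$ correspond to $\Sigma_{1,p}\cong\Sigma_p$. So they are isomorphic by (T3). Finally, apply (\ref{sat}) to $(\Sigma,\Pi)$ and to $(\Sigma_1,\Pi_E)$. Together with (\ref{same}) this gives $t_p(\Pi_E)^2=t_p(\Pi)^2$ for almost all $p$. Theorem 4 is proved, and with it theorem 2.

\bigskip
{\it The real place}. Now let $\Pi_\infty$ be in the discrete series, and take $\Pi_{gen}$ from theorem 2. The restriction of $\Pi_{gen,\infty}$ to $Sp(4,\R)$ has an irreducible constituent $\rho$ which is unitary and generic, and which has the infinitesimal character of a finite dimensional representation. By Salamanca-Riba's theorem \cite{SR}, an irreducible unitary representation with such an infinitesimal character is a module $A_{\mathfrak q}(\lambda)$. The Gelfand--Kirillov dimension of $A_{\mathfrak q}(\lambda)$ is at most the dimension of the nilradical of $\mathfrak q$. That of a generic representation is the number of positive roots, here $4$ \cite{Ko}, \cite{Vo}. So $\mathfrak q$ is a Borel subalgebra, and $\rho$ is in the discrete series. It is neither holomorphic nor antiholomorphic, since those representations have Gelfand--Kirillov dimension $3$.

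Hence $\Pi_{gen,\infty}$ is the nonholomorphic discrete series representation with the central and infinitesimal characters of $\Pi_\infty$. This proves theorem 1. \hfill$\square$

\bigskip
{\it Remark on the CAP criteria}. The criteria (C1) and (C2) take the place of the Ramanujan conjecture. If one grants that almost all $\Pi_p$ are tempered, as \cite{W} does, then lemma 1 is immediate and (\ref{cap}) is visibly impossible. The references \cite{So}, \cite{PS} and \cite{RS2} are then not needed.

\end{document}
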